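\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Amod}{A\mbox{-}\mathrm{mod}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ext}{Ext}

\title[Exceptional Hovey triples over Nakayama algebras]{Exceptional Hovey triples over Nakayama algebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

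\begin{document}

\begin{abstract}
C. Zhang and P. Zhang proved that the selfinjective Nakayama algebra $kC_n/J^t$ has an exceptional Hovey triple exactly when $\gcd(n,t)\ge2$ and $t\ge3$. They also exhibited such a triple and found its type. We give a short, elementary proof of the whole theorem. The trivial objects are recognized as the modules which become projective over a selfinjective algebra $eAe$, and the approximations and relative projective presentations are written down from one exact sequence. The same method proves their theorem on cyclic Nakayama algebras with a single relation.

\vskip5pt
\noindent{\it Keywords and phrases.} Exceptional Hovey triple, cotorsion pair, Frobenius category, Nakayama algebra.

\vskip5pt
\noindent 2020 Mathematics Subject Classification. 18N40, 16G20, 16E30.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Exceptional Hovey triples}
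Let $A$ be a finite-dimensional algebra over a field $k$, and $\Amod$ the category of finitely generated left $A$-modules. By Hovey \cite{Hov02}, abelian model structures on $\Amod$ correspond to Hovey triples $(\C,\F,\W)$. For a hereditary triple, the homotopy category is the stable category of the Frobenius category $\C\cap\F$. Nakaoka and Palu \cite{NP19} showed that the homotopy category is triangulated in all cases, and Gillespie \cite{Gil26} constructed non-hereditary triples for which it is nonzero. C. Zhang and P. Zhang \cite{ZZ26} then discovered that the description as a stable category can fail, and introduced the following notion.

\begin{defn}[\cite{ZZ26}]
A Hovey triple $(\C,\F,\W)$ is \emph{exceptional} unless the exact category $\C\cap\F$ is Frobenius and its projective-injective objects are exactly those of $\C\cap\F\cap\W$. An exceptional triple has \emph{Type I} if $\C\cap\F$ is Frobenius, and \emph{Type II} otherwise.
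\end{defn}

\subsection{Selfinjective Nakayama algebras}
Let $C_n$ be the quiver with vertex set $\mathbb Z/n\mathbb Z$ and arrows $\alpha_i\colon i-1\to i$, and let $J$ be the arrow ideal. Over a Nakayama algebra with this quiver, $M_{i,l}$ is the uniserial module of length $l$ with top at $i$. We write $P$ and $I$ for the direct sums of the indecomposable projective and injective modules, respectively. Our purpose is to reprove the following main theorem of \cite{ZZ26}.

\begin{thmA}[{\cite[Theorem A]{ZZ26}}]
Let $A=kC_n/J^t$ with $t\ge2$, and put $d=\gcd(n,t)$.

$(1)$ There is an exceptional Hovey triple in $\Amod$ if and only if $d\ge2$ and $t\ge3$.

$(2)$ In that case, with $R=d\mathbb Z/n\mathbb Z$, one such triple is given by
\begin{gather*}
\C=\add\Big(P\oplus\bigoplus_{i\notin R,\ 1\le l<t}M_{i,l}\Big),\qquad
\F=\add\Big(P\oplus\bigoplus_{i+l-1\notin R,\ 1\le l<t}M_{i,l}\Big),\\
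\W=\add\Big(P\oplus\bigoplus_{i\in R}(M_{i,1}\oplus M_{i+1,t-1})\Big).
\end{gather*}
It has Type {\rm I} when $d=2$, and Type {\rm II} when $d\ge3$.
\end{thmA}

\subsection{Nakayama algebras with a single relation}
The companion theorem follows from the same lemmas.

\begin{thmB}[{\cite[Theorem B]{ZZ26}}]
Let $A=kC_n/\langle\alpha_t\cdots\alpha_2\alpha_1\rangle$ with $n,t\ge2$.

$(1)$ There is an exceptional Hovey triple in $\Amod$ if and only if $t=dn$ for some $d\ge2$.

$(2)$ In that case the following triple is exceptional of Type {\rm I}, where $M_{i,l}$ runs over the modules with $1\le i\le n$ and $1\le l\le t+n-i${\rm:}
\begin{align*}
\C&=\add\{M_{i,l}\mid i=n,\ \text{or } l\le n-i-1,\ \text{or } l\ge t-i+1\},\\
\F&=\add\Big(I\oplus\bigoplus_{1\le r\le d-1}M_{1,rn}\oplus\bigoplus_{0\le r\le d-1}M_{n,rn+1}\Big),\\
\W&=\add\{M_{i,l}\mid l\le n-i\ \text{or } l\ge t-i+1\}.
\end{align*}
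\end{thmB}

\subsection{The method and earlier work}
The only earlier proof known to us is that of \cite{ZZ26}. It computes two cotorsion pairs by case analyses of stable homomorphisms, one of them an auxiliary injective cotorsion pair $(\W,\W^\perp)$. It obtains completeness from Wakamatsu's lemma, and merges the pairs by a theorem of Gillespie \cite[Theorem 3.2]{Gil26}. To find the type, it proves a general existence result for relative projectives and injectives and then lists all of them.

These steps can be omitted, for three reasons.
\begin{itemize}
\item In both theorems $\W=\{M\mid eM\text{ is projective over }eAe\}$ for an idempotent $e$ with $eAe$ selfinjective. So $\W$ is visibly thick, and $\W^\perp$ is never needed.
\item The approximations are instances of a single exact sequence \eqref{seq}, and they give the cotorsion pairs together with their completeness. In Theorem A the second pair is the mirror image of the first.
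\item In the Type I cases, \eqref{seq} presents every object of $\C\cap\F$ as a quotient and a subobject of projective-injective objects. So these objects need not be classified.
\end{itemize}

The statements and the triples are due to \cite{ZZ26}. So are the simple modules witnessing exceptionality and, up to presentation, the arguments for necessity (Lemmas \ref{onlyifA} and \ref{onlyifB}). The tools of \S2 are of a familiar kind. Describing extensions by overlapping intervals is standard; see \cite{BM12} for tubes, and \cite[Fact 8.5]{ZZ26} for \eqref{seq}. Reduction of a Nakayama algebra to a selfinjective one is used in the study of singularity categories \cite{CY14,Xin23}. Lemma \ref{salce} is Salce's argument \cite{Sal79}. Twin cotorsion pairs of the shape $(\X,\F),(\C,\X)$, as in \S3, occur in \cite[\S1]{Nak15}. Our contribution is to combine these tools into a direct proof. Beyond elementary homological algebra, it assumes only the description of the modules over a Nakayama algebra \cite[Chapter V]{ASS06}.

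\subsection{Organisation}
Three lemmas are proved in \S2. Theorem A is proved in \S3 and Theorem B in \S4, independently of each other. The results of \cite{ZZ26} on general homotopy categories are not considered here.

\section{\bf Preliminaries}

\subsection{Cotorsion pairs and Hovey triples}
Subcategories of $\Amod$ are full and closed under finite direct sums and direct summands. The symbol $\perp$ refers to $\Ext^1=\Ext^1_A$. A pair $(\U,\V)$ is a \emph{complete cotorsion pair} if $\U^\perp=\V$, $\U={}^\perp\V$, and each module $M$ fits into exact sequences
\[
0\to V\to U\to M\to0,\qquad 0\to M\to V'\to U'\to0
\]
with $U,U'\in\U$ and $V,V'\in\V$. A subcategory is \emph{thick} if it contains all three terms of a short exact sequence whenever it contains two. A \emph{Hovey triple} $(\C,\F,\W)$ consists of subcategories such that $\W$ is thick and $(\C,\F\cap\W)$ and $(\C\cap\W,\F)$ are complete cotorsion pairs.

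\begin{lemma}\label{salce}
Let $\U$ and $\V$ be subcategories, both containing the injective modules, with $\Ext^1(\U,\V)=0$. Suppose that each indecomposable $M\notin\U$ has an exact sequence $0\to V\to U\to M\to0$ with $U\in\U$ and $V\in\V$. Then $(\U,\V)$ is a complete cotorsion pair.
\end{lemma}

\begin{proof}
By taking direct sums, every module $M$ has such a sequence. Given $N$, choose $0\to N\to Q\to M\to0$ with $Q$ injective. The pullback $E$ of $Q\to M\leftarrow U$ gives exact sequences
\[
0\to N\to E\to U\to0,\qquad 0\to V\to E\to Q\to0.
\]
The second splits because $Q\in\U$, so $E\cong V\oplus Q\in\V$. If $N\in\U^\perp$, the first splits, so $N\in\V$. Likewise each $M\in{}^\perp\V$ is a summand of $U$, so $M\in\U$.
\end{proof}

For a Hovey triple we put $\Z=\C\cap\F$. This subcategory is closed under extensions, hence is an exact category. An object $Z\in\Z$ is projective in $\Z$ if $\Ext^1(Z,\Z)=0$, and dually for injectives. The category $\Z$ is \emph{Frobenius} if it has enough projectives and injectives and these coincide. Equivalently, every object is an admissible quotient and an admissible subobject of projective-injective objects. The following is immediate from the definitions.

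\begin{fact}\label{fact}
In a Hovey triple, $\W$ contains the projective and the injective modules, and the objects of $\Z\cap\W$ are projective-injective in $\Z$. In particular, a triple with $\W=\Amod$ is not exceptional.
\end{fact}

\subsection{Intervals}
From now on $A$ is the quotient of $kC_n$ by an admissible ideal, and paths compose from right to left. For $a\in\mathbb Z$, read modulo $n$, we have the idempotent $e_a$, the simple module $S_a$, its projective cover $P_a=Ae_a$, and its injective envelope $I_a$. Put $p(a)=a+\operatorname{length}(P_a)-1$. For $a\le b\le p(a)$ write
\[
[a,b]=M_{a,\,b-a+1},\qquad\text{and set }[a,a-1]=0.
\]
Thus $[a,b]$ has composition factors $S_a,\dots,S_b$ from top to socle, and $P_a=[a,p(a)]$. Every indecomposable module is such an interval, uniquely up to translation by a multiple of $n$. The submodules of $[a,b]$ are the $[c,b]$ with $a\le c\le b+1$, with quotients $[a,c-1]$. In particular, the syzygy is $\Omega[a,b]=[b+1,p(a)]$.

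\begin{lemma}\label{interval}
Let $[a,b]$ and $N$ be indecomposable modules.

$(1)$ If $a\le a'\le b+1$ and $b\le b'\le p(a)$, there is an exact sequence
\begin{equation}\label{seq}
0\lra[a',b']\lra[a,b']\oplus[a',b]\lra[a,b]\lra0.
\end{equation}

$(2)$ If $\Ext^1([a,b],N)\ne0$, then $N\cong[a',b']$ for some integers with
\begin{equation}\label{ineq}
a<a'\le b+1\le b'\le p(a).
\end{equation}
\end{lemma}

\begin{proof}
(1) The module $L=[a,b']$ has submodules $U=[a',b']\supseteq V=[b+1,b']$, and $0\to U\to L\oplus U/V\to L/V\to0$ is exact.

(2) Some map $f\colon\Omega[a,b]\to N$ does not extend to $P_a$. Its image is $[b+1,b']$ with $b+1\le b'\le p(a)$. Hence $N\cong[a',b']$ with $a'\le b+1$, and the image is $J^{b+1-a'}N$. Now $\Omega[a,b]=Aw$, where $w$ is the path of length $b+1-a$ starting at $a$. If $a'\le a$, then
\[
f(w)\in e_{b+1}J^{b+1-a}N=wN,
\]
because only one path of each length ends at a given vertex. Writing $f(w)=wx$ with $x\in e_aN$, we could extend $f$ by $e_a\mapsto x$. So $a<a'$.
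\end{proof}

\subsection{Thick subcategories from idempotents}
Given a nonempty set $T$ of vertices, the \emph{weight} of a module is the number of its composition factors $S_i$ with $i\in T$, counted with multiplicity.

\begin{lemma}\label{thick}
Suppose that the modules $P_i$ and $I_i$ with $i\in T$ all have the same weight $m$. Then the direct sums of intervals of weight $0$ or $m$ form a thick subcategory $\W_T$.
\end{lemma}

\begin{proof}
Put $e=\sum_{i\in T}e_i$ and $B=eAe$. The functor $M\mapsto eM$ is exact, and the length of $eM$ is the weight of $M$. It preserves uniserial modules, since a $B$-submodule $V\subseteq eM$ equals $e(AV)$. The indecomposable projective and injective $B$-modules are the $eP_i$ and $eI_i$ with $i\in T$, all uniserial of length $m$. Comparing a nonzero uniserial $B$-module with its projective cover and its injective envelope, we see that it is projective if and only if it has length $m$, if and only if it is injective. So $B$ is selfinjective and $\W_T=\{M\mid eM\text{ is projective}\}$. This is thick, since a short exact sequence of $B$-modules with two projective terms splits.
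\end{proof}

\section{\bf Selfinjective Nakayama algebras}

In this section $A=kC_n/J^t$ and $d=\gcd(n,t)$. Thus $p(a)=a+t-1$, and projective and injective modules coincide.

\subsection{The case $d=1$ or $t=2$}

\begin{lemma}\label{onlyifA}
If $d=1$ or $t=2$, no Hovey triple $(\C,\F,\W)$ in $\Amod$ is exceptional.
\end{lemma}

\begin{proof}
If $\W=\add P$, then $\C=\F=\Amod$ and the triple is not exceptional. Otherwise let $[a,b]$ be a shortest non-projective interval in $\W$. By Fact \ref{fact}, $\W$ is closed under $\Omega$. We have $\Omega^2[a,b]=[a+t,b+t]$, and if $t=2$ then $a=b$ and $\Omega S_a=S_{a+1}$. So under either hypothesis $\W$ contains all the translates $[a+i,b+i]$. The sequence
\[
0\lra[a+1,b+1]\lra[a,b+1]\oplus[a+1,b]\lra[a,b]\lra0
\]
gives $[a+1,b]\in\W$, and minimality forces $a=b$. Hence $\W$ contains every simple module, so $\W=\Amod$ and Fact \ref{fact} applies.
\end{proof}

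\subsection{The Hovey triple}
Assume now that $d\ge2$ and $t\ge3$, and let $\equiv$ denote congruence modulo $d$. For $r\equiv0$ put $X_r=[r+1,r+t-1]$. The classes in Theorem A(2) contain the projective modules, and their other indecomposables are:
\[
\C\colon\ [a,b]\text{ with }a\not\equiv0;\qquad
\F\colon\ [a,b]\text{ with }b\not\equiv0;\qquad
\W\colon\ S_r\text{ and }X_r\text{ with }r\equiv0.
\]
The endpoints of $X_r$ are congruent to $1$ and $-1$, so
\[
\C\cap\W=\F\cap\W=\X,\qquad\text{where }\X=\add\{P,\ X_r\mid r\equiv0\}.
\]
The map $i\mapsto-i$ on vertices gives $A\cong A^{\rm op}$. Combined with $k$-duality, it gives an exact self-duality of $\Amod$ sending $[a,b]$ to $[-b,-a]$. We call it the \emph{reflection}. It interchanges $\C$ and $\F$, and preserves $\X$ and $\Z=\C\cap\F$.

\begin{proposition}\label{tripleA}
$(\C,\F,\W)$ is a Hovey triple.
\end{proposition}

\begin{proof}
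Let $T$ be the set of vertices $i\not\equiv0$. Every interval of length $t$ has weight $m=t-t/d$. The intervals of weight $0$ are the $S_r$ with $r\equiv0$. A non-projective interval has weight $m$ exactly when its syzygy has weight $0$, that is, when it is some $X_r$. So $\W=\W_T$, which is thick by Lemma \ref{thick}.

Suppose $\Ext^1([a,b],X_r)\ne0$. After changing $r$ by a multiple of $n$, \eqref{ineq} gives $a<r+1$ and $r+t-1\le a+t-1$, so $a=r$. As $[a,b]$ is not projective, it is not in $\C$. Hence $\Ext^1(\C,\X)=0$. An indecomposable outside $\C$ has the form $[r,b]$ with $r\equiv0$, and \eqref{seq} gives
\[
0\lra X_r\lra P_r\oplus[r+1,b]\lra[r,b]\lra0,
\]
with middle term in $\C$. By Lemma \ref{salce}, $(\C,\X)$ is a complete cotorsion pair. By reflection, so is $(\X,\F)$.
\end{proof}

\subsection{The type of the triple}

\begin{proposition}\label{typeA}
The triple $(\C,\F,\W)$ is exceptional. It has Type {\rm I} if $d=2$, and Type {\rm II} if $d\ge3$.
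\end{proposition}

\begin{proof}
Let $j\equiv1$, so that $S_j\in\Z$. If $\Ext^1([a,b],S_j)\ne0$, then \eqref{ineq} gives $b+1\equiv j$, so the non-projective module $[a,b]$ is not in $\F$. Hence $S_j$ is injective in $\Z$. But $S_j\notin\W$, because $t\ge3$. So the triple is exceptional.

If $d\ge3$, the non-split sequence $0\to S_2\to[1,2]\to S_1\to0$ lies in $\Z$. Thus $S_1$ is injective but not projective in $\Z$, and $\Z$ is not Frobenius.

If $d=2$, the $S_j$ with $j$ odd are injective in $\Z$, and by reflection they are also projective in $\Z$. So are the objects of $\X$, by Fact \ref{fact}. An indecomposable of $\Z$ outside $\add P$ is an interval $[a,b]$ with $a,b$ odd and $b\le a+t-2$. For it, \eqref{seq} gives
\[
0\lra[b,a+t-2]\lra X_{a-1}\oplus S_b\lra[a,b]\lra0,
\]
and the left term lies in $\Z$ because its endpoints are odd. So every object of $\Z$ is an admissible quotient of a projective-injective object. By reflection it is also an admissible subobject of one. Hence $\Z$ is Frobenius.
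\end{proof}

\subsection{Proof of Theorem A}
Lemma \ref{onlyifA} shows that the conditions in (1) are necessary. Propositions \ref{tripleA} and \ref{typeA} prove (2), and with it their sufficiency. \hfill$\square$

\section{\bf Nakayama algebras with a single relation}

In this section $A=kC_n/\langle\alpha_t\cdots\alpha_1\rangle$ with $n,t\ge2$. Then $p(a)=t+n-1$ for $1\le a\le n$, and the indecomposable injective modules are the $[1,b]$ with $t\le b\le t+n-1$.

\subsection{The case $n\nmid t$ or $t=n$}

\begin{lemma}\label{onlyifB}
If $n\nmid t$ or $t=n$, no Hovey triple $(\C,\F,\W)$ in $\Amod$ is exceptional.
\end{lemma}

\begin{proof}
For $1\le i<n$, Fact \ref{fact} shows that $\W$ contains $S_i=P_i/P_{i+1}$, and also the kernel $S_{t+i}$ of $[1,t+i]\to[1,t+i-1]$. If $n\nmid t$, one of these kernels is $S_n$. If $t=n$, then $S_n$ is the quotient of $P_n$ by $[1,n-1]\in\W$. In both cases $\W$ contains all simple modules, so $\W=\Amod$ and Fact \ref{fact} applies.
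\end{proof}

\subsection{The Hovey triple}
Assume now that $t=dn$ with $d\ge2$. Write the indecomposables as $[a,b]$ with $1\le a\le n$. Membership in the classes of Theorem B(2) reads:
\[
\begin{array}{rl}
\C\colon& a=n,\ \text{ or }\ b\le n-2,\ \text{ or }\ b\ge t;\\[2pt]
\F\colon& [a,b]\text{ is injective, \ or }\ a\in\{1,n\}\text{ and }n\mid b;\\[2pt]
\W\colon& b\le n-1\ \text{ or }\ b\ge t.
\end{array}
\]
Thus $\C\cap\W$ is given by ``$b\le n-2$ or $b\ge t$'', and $\F\cap\W=\add(I\oplus[n,t])$. All these classes contain $I$.

\begin{proposition}\label{tripleB}
$(\C,\F,\W)$ is a Hovey triple.
\end{proposition}

\begin{proof}
For $T=\{n\}$ the weight of $[a,b]$ is $\lfloor b/n\rfloor$, and $P_n$ and $I_n=[1,t]$ have weight $d$. So $\W=\W_T$, which is thick by Lemma \ref{thick}.

Suppose $\Ext^1([a,b],N)\ne0$ with $N\in\F$ indecomposable, and write $N\cong[a',b']$ as in \eqref{ineq}. Since $N$ is not injective, $a'$ is $0$ or $1$ modulo $n$, and $n\mid b'$. As $a'\ge2$ and $b'<t+n$, we get $a'\ge n$ and $b'\le t$. Hence $n-1\le b<t$, that is, $[a,b]\notin\C\cap\W$. If $N\cong[n,t]$, its length forces $a'=n$; then also $a<n$, so $[a,b]\notin\C$. This proves
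\[
\Ext^1(\C\cap\W,\F)=0=\Ext^1(\C,\F\cap\W).
\]

Let $[a,b]\notin\C\cap\W$, so that $n-1\le b<t$. For $n\le c\le b+1$, \eqref{seq} gives
\[
0\lra[c,t]\lra[a,t]\oplus[c,b]\lra[a,b]\lra0,\qquad\text{with }[a,t]\in\C\cap\W.
\]
For $c=n$, the left term is in $\F\cap\W$ and the middle term is in $\C$. Next let $c$ be the largest integer $\le b+1$ which is $0$ or $1$ modulo $n$. Then $[c,t]\in\F$, and $[c,b]$ is zero or isomorphic to $[1,s]$ with $s\le n-2$. So the middle term is in $\C\cap\W$. Lemma \ref{salce} now applies to both $(\C,\F\cap\W)$ and $(\C\cap\W,\F)$.
\end{proof}

\subsection{The type of the triple}

\begin{proposition}\label{typeB}
The triple $(\C,\F,\W)$ is exceptional of Type {\rm I}.
\end{proposition}

\begin{proof}
We have $\Z=\add\{I,\ [n,rn]\mid1\le r\le d\}$. By Fact \ref{fact}, $I$ and $[n,t]$ are projective-injective in $\Z$. By \eqref{ineq}, a nonzero extension between $S_n$ and $[n,rn]$, in either order, would require $n\mid1$. So $S_n$ is projective-injective in $\Z$ too, although $S_n\notin\W$. For $1\le r\le d$, \eqref{seq} gives
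\[
0\lra[rn,t]\lra[n,t]\oplus S_n\lra[n,rn]\lra0,
\]
where $[rn,t]\cong[n,(d+1-r)n]$. Each $[n,rn]$ occurs both as a right term and as a left term, so $\Z$ is Frobenius.
\end{proof}

\subsection{Proof of Theorem B}
Lemma \ref{onlyifB} shows that the condition in (1) is necessary. Propositions \ref{tripleB} and \ref{typeB} prove (2), and with it sufficiency. \hfill$\square$

\end{document}
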